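# Low-temperature pressure of QCD in strong magnetic fields beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a magnetic field, the chiral anomaly mixes the neutral pion with the photon. For massless quarks, one of the mixed modes is soft enough to make the pressure proportional to $T^3$ at low temperatures. This was previously derived for free quasiparticles, and we determine the effect of their interactions. We reduce the two-loop pressure to a scalar sum-integral for arbitrary pion mass and expand it at low temperatures in the chiral limit. Besides logarithmic corrections to the $T^3$ and $T^4$ terms, we find nonanalytic terms $T^5\log^2T$ and $T^5\log T$ with closed-form, parameter-free coefficients. We then use the power counting of the general low-energy theory to obtain the coefficients of $T^3$ and $T^5\log^2T$ to all orders. Both are fixed by the anomaly, the magnetization of the vacuum and the transverse pion decay constant.

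**Keywords:** Anomalies in Field and String Theories, Effective Field Theories, Thermal Field Theory

## 1 Introduction

A strong magnetic field reorganizes the low-energy spectrum of quantum chromodynamics (QCD); see ref. [1] for a review. The charged pions acquire a gap, which leaves the neutral pion as the lightest hadron. Its anomalous coupling to two photons turns into a pion–photon mixing of the kind familiar from axion physics [2, 3].

Brauner and Kadam [4] worked out the thermodynamic consequences of this mixing. In the chiral limit, one gapless mode has a quadratic dispersion relation across the field. Treating the modes as an ideal gas, they found that the pressure consists of a $T^3$ term, a $T^4$ term and exponentially small corrections.

The quadratic mode has since been interpreted in terms of higher-form symmetries [5, 6]. The mixing has been recomputed in a quark model [7], and second-order corrections to axion–photon propagation in a magnetic field were studied in ref. [8]. A closely related theory describes force-free plasmas [9, 10], where the soft mode is the Alfvén wave; its treatment as a family of two-dimensional quantum fields appears in ref. [11]. Two-loop pressures of the magnetized pion gas are also available [12, 13], but they treat the electromagnetic field as external and so do not contain the mixed mode. To our knowledge, the thermodynamics of the mixed system has not been taken beyond the ideal gas.

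This leaves two questions open. What is the first effect of the interactions? And which parts of the result survive in fields where the leading-order chiral Lagrangian is inadequate? Counting derivatives is not enough to answer them, because a thermal quantum of the soft mode has a transverse momentum much larger than its energy.

We answer both questions here. Section 2 sets up the effective field theory (EFT). Section 3 casts the one-loop pressure in a form suitable for higher orders and corrects a factor of two in ref. [4]. Section 4 contains the two-loop calculation, with the result in eq. (4.23). In section 5 we allow all interactions compatible with the symmetries and derive the low-energy theorem (5.6). Section 6 discusses the limits of validity.

Our tools are imaginary-time perturbation theory [14] and the expansion of loop integrals by regions [15]. We work at zero chemical potential, and "pressure" means its thermal part at fixed magnetic induction $B$. We set $\hbar=c=1$, normalize the photon field canonically and keep the charge $e$ explicit. The conventions of ref. [4] correspond to $e=1$.

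## 2 Low-energy effective theory

We start from the Euclidean version of the Lagrangian of ref. [4],

$$
\mathscr L=\frac12(\partial_\mu\phi)^2-m_\pi^2f_\pi^2\cos\frac{\phi}{f_\pi}+\frac14F_{\mu\nu}^2+\mathrm iC\phi\,\mathrm{Pf}\,F,\qquad C\equiv\frac{e^2}{4\pi^2f_\pi},
\tag{2.1}
$$

where $\mathrm{Pf}\,F=F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}$. With $\phi$ and $A_\mu$ counted as order zero, this is the Lagrangian of order $p^2$. The next order in the pressure consists of its two-loop graphs and of one-loop graphs with one vertex of order $p^4$.

The background is $F_{12}=B$. It generates the mixing term $\mathrm iM\phi F_{34}$, where

$$
M\equiv CB .
\tag{2.2}
$$

Indices $i,j=1,2$ are transverse and $a,b=3,4$ are longitudinal. For a Euclidean momentum $p$ we write

$$
k=p_\perp^2,\qquad s=p_\parallel^2,\qquad x=k+s,\qquad \Delta=x(x+m_\pi^2)+M^2s,
\tag{2.3}
$$

and we let $\tilde p=(0,0,-p_4,p_3)$. In the Feynman gauge, the substitution

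$$
A_\mu(p)=a_\mu(p)-\frac{M\tilde p_\mu}{x}\,\phi(p)
\tag{2.4}
$$

diagonalizes the quadratic action. The propagators of $a_\mu$ and $\phi$ are then $\delta_{\mu\nu}/x$ and $x/\Delta$.

## 3 Spectrum and pressure at one loop

Boosts along the field are unbroken. Every mode therefore has the energy $\omega=\sqrt{p_z^2+m^2}$, with a two-dimensional mass $m$ that depends on $k$. It is convenient to use the inverse function $k(m)$. Setting $s=-m^2$ in the conditions $x=0$ and $\Delta=0$ gives, in the chiral limit,

$$
k_\gamma=m^2,\qquad k_-=m(m+M),\qquad k_+=m(m-M).
\tag{3.1}
$$

These are the relativistic photon, the soft mode and the gapped pion of ref. [4]. The last one requires $m\ge M$, and its thermal population is exponentially small for $T\ll M$.

Define

$$
J(m)\equiv\int_{-\infty}^{\infty}\frac{\mathrm dp_z}{2\pi}\,\frac{1}{\omega(e^{\omega/T}-1)}=\frac1\pi\sum_{n=1}^\infty K_0\Bigl(\frac{nm}{T}\Bigr),
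\tag{3.2}
$$

whose moments are

$$
\int_0^\infty\mathrm dm\,m^{\nu-1}J(m)=\frac{2^{\nu-2}}{\pi}\,\Gamma\Bigl(\frac\nu2\Bigr)^2\zeta(\nu)\,T^\nu .
\tag{3.3}
$$

The pressure of a free two-dimensional boson has the $m$-derivative $-mJ(m)$. Integration by parts in the transverse measure $\mathrm dk/4\pi$ shows that a gapless branch contributes

$$
\frac1{4\pi}\int_0^\infty\mathrm dm\,m\,k(m)\,J(m).
\tag{3.4}
$$

The two gapless branches thus give

$$
P^{(1)}=\frac{\zeta(3)}{8\pi}MT^3+\frac{\pi^2T^4}{45}.
\tag{3.5}
$$

The contribution of the soft mode is twice that printed in eq. (4.10) of ref. [4]. In eq. (4.7) of that paper, $p_z$ runs over a half-line with the prefactor appropriate to the whole line. Our normalization is confirmed by the limit $M\to0$, in which the soft mode is an ordinary massless boson and must give $\pi^2T^4/90$.

## 4 Pressure at two loops

### 4.1 Reduction to a scalar sum-integral

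The cubic vertex gives a sunset graph; the one-particle-reducible graph vanishes by parity. Label the three momenta $p_1+p_2+p_3=0$, with invariants $x_n,s_n,k_n,\Delta_n$ as in eq. (2.3). For any two of them, $p$ and $q$, set

$$
\lambda=p^2q^2-(p\cdot q)^2,\qquad X^2=p_\perp^2q_\perp^2-(p_\perp\cdot q_\perp)^2,\qquad Y^2=p_\parallel^2q_\parallel^2-(p_\parallel\cdot q_\parallel)^2 .
\tag{4.1}
$$

These quantities do not depend on which pair is chosen.

The vertex is $-\frac{\mathrm iC}{2}\phi(p_3)\,\epsilon\bigl(p_1,A(p_1),p_2,A(p_2)\bigr)$, where $\epsilon$ denotes contraction with the Levi-Civita tensor. Equation (2.4) splits it into $\phi aa$, $\phi\phi a$ and $\phi\phi\phi$ vertices.

The symmetrized $\phi\phi a$ vertex is $\frac{\mathrm iCM}2\,\epsilon(p_1,a,p_2,V)\,\phi\phi$, with $V=\tilde p_2/x_2-\tilde p_3/x_3$. Summing its square over the photon index produces the Gram determinant of $p_2,p_3,V$,

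$$
\mathcal G=\lambda\left(\frac{s_2}{x_2^2}+\frac{s_3}{x_3^2}-\frac{s_1-s_2-s_3}{x_2x_3}\right)-Y^2\,\frac{2x_2+2x_3-x_1}{x_2x_3}.
$$

For the $\phi\phi\phi$ vertex we use $\epsilon(p,\tilde p,q,\tilde q)^2=X^2Y^2$. After a factor $C^2$ is removed, the three contributions to the integrand of the pressure are

$$
-\frac{\lambda x_3}{2x_1x_2\Delta_3},\qquad
\frac{M^2x_2x_3\,\mathcal G}{4x_1\Delta_2\Delta_3},\qquad
-\frac{M^4X^2Y^2(x_1+x_2+x_3)^2}{12\,x_1x_2x_3\,\Delta_1\Delta_2\Delta_3}.
$$

Apply the identity $M^2s/(x\Delta)=1/x-(x+m_\pi^2)/\Delta$ to the first two terms of $\mathcal G$. The $1/x$ parts cancel the $\phi aa$ graph. Including the quartic vertex from the potential, we obtain

$$
P^{(2)}=C^2\sum\!\!\!\!\!\!\int_{p_1,p_2}W+\frac{m_\pi^2}{8f_\pi^2}\Bigl(\sum\!\!\!\!\!\!\int_{p}\frac x\Delta\Bigr)^2,
\tag{4.2}
$$

$$
\begin{aligned}
W={}&-\frac{\lambda\bigl[2x_2x_3+m_\pi^2(x_2+x_3)+M^2(s_1-s_2-s_3)\bigr]+M^2Y^2(2x_2+2x_3-x_1)}{4x_1\Delta_2\Delta_3}\\
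&-\frac{M^4X^2Y^2(x_1+x_2+x_3)^2}{12\,x_1x_2x_3\,\Delta_1\Delta_2\Delta_3}.
\end{aligned}
\tag{4.3}
$$

Each sum-integral is the usual bosonic one, $T\sum_{p_4}\int\mathrm d^3p/(2\pi)^3$, and the value at $T=0$ is to be subtracted. No relation between $T$, $M$ and $m_\pi$ has been assumed. In the rest of this section we take $m_\pi=0$, and until section 4.5 we use units in which $M=1$.

### 4.2 Separation of the thermal factors

The Matsubara sums produce terms with zero, one and two Bose factors [14]. The term with none is independent of temperature.

Consider the term with two Bose factors. If both belong to the soft mode, all three lines have $k_n\sim T$ and $s_n\sim T^2$. To leading order, and up to a term odd in $p_{2\parallel}$,

$$
W\to-X^2\left[\frac{k_2k_3}{2k_1D_2D_3}+\frac{(k_1+k_2+k_3)^2\,Y^2}{12\,k_1k_2k_3\,D_1D_2D_3}\right],\qquad D_n\equiv s_n+k_n^2 .
\tag{4.4}
$$

This scales as $T^{-1}$ and the measure as $T^6$. The contribution is therefore a pure number times $C^2T^5$, provided the transverse integrals converge.

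At large $k_n$, the two Bose factors cut off both transverse integrals. At small $k_n$, the first term is bounded because $X^2\le k_nk_{n'}$ for each pair of lines and $kJ(k)\le T/2$. The transverse prefactor of the second term is bounded by the same inequality for $X^2$. Moreover, $Y^2\le s_ns_{n'}$ for each pair, and $Y$ vanishes unless some Matsubara frequency is nonzero. Hence

$$
\frac{Y^2}{D_1D_2D_3}\le\frac1{(2\pi T)^{2}},
$$

and the longitudinal sum-integral has no infrared singularity. Its parts with zero and one Bose factor, which must be subtracted, also stay finite; the latter behaves as $k_n^2J(k_n)$ times a logarithm, see eq. (4.10) below. Thus no logarithm of $T$ arises at this order.

If one or both Bose factors belong to the relativistic photon, that line has $k\sim T^2$. The same counting then gives $T^6$ and $T^8$, respectively.

It follows that the $T^3$ and $T^4$ terms, and all logarithms at order $T^5$, come from the term with one Bose factor. This term is

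$$
-\frac12\sum_{\rm modes}\int\frac{\mathrm dk}{4\pi}\,J(m)\,\mathrm{Re}\,\delta m^2 ,
\tag{4.5}
$$

where $\delta m^2$ is the one-loop mass shift at $T=0$. It equals $-6C^2$ times the integral of the residue of the symmetrized $W$ at $s_3=-m^2$.

### 4.3 Self-energy of the soft mode

Let the external momentum $p$ be on shell, so that $p_\parallel^2=-m^2$, $p_\perp^2=m(1+m)$ and $p^2=m$. Unprimed invariants now refer to the loop momentum $q$, and primed ones to $q+p$. We write $u=p_\parallel\cdot q_\parallel$ and $w=p_\perp\cdot q_\perp$. The residue of $1/\Delta_3$ is $1/(1+2m)$, so that

$$
\delta m^2=\frac{C^2\,\Sigma(m)}{1+2m},\qquad \Sigma=\int_q(\mathcal T_1+\mathcal T_2),
\tag{4.6}
$$

$$
\mathcal T_1=\frac{2\lambda(mx+u)+Y^2(2x+2m-x')}{x'\Delta},\qquad
\mathcal T_2=\frac{X^2Y^2(x+x'+m)^2}{2m\,xx'\Delta\Delta'} .
\tag{4.7}
$$

The residue cancels the Jacobian $\mathrm dk/\mathrm dm$, and the contribution to eq. (4.5) becomes

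$$
-\frac{C^2}{8\pi}\int_0^\infty\mathrm dm\,J(m)\,\mathrm{Re}\,\Sigma(m).
\tag{4.8}
$$

Equation (4.7) can be tested at $m=-1$, where it describes the gapped pion at rest and $X=0$. On the cut we have $x'=0$, $x=t$ and $s=-t^2$ with $0<t<1/3$. The numerator of $\mathcal T_1$ is then $(1+t)(1-3t)^2/4$, and $-Y^2=(1+t)(1-3t)/4$. With the phase-space measure $\mathrm dt/(16\pi\sqrt{-Y^2})$, the width is

$$
\frac{C^2}{32\pi}\int_0^{1/3}\mathrm dt\,(1+t)^{1/2}(1-3t)^{3/2}=\frac{C^2}{64\pi}\Bigl(\frac{8\pi}{9\sqrt3}-\frac43\Bigr),
$$

which is the decay rate found in ref. [4].

We need $\Sigma$ at small $m$ through order $m^4$. Three regions contribute:

- the anisotropic region, $s\sim m^2$ and $k\sim m$;
- the isotropic region, $s\sim k\sim m$;
- the hard region, $s\sim k\sim1$.

A line with all components of order $m$ first contributes at order $m^5$.

We regulate the scalar integrals by continuing the longitudinal space to $d=2-2\varepsilon$ dimensions. Another ultraviolet regulator would change $\Sigma$ by a polynomial in $m$, which affects none of the logarithms. We abbreviate

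$$
g=\frac1d,\qquad h=1-g,\qquad \mathcal N=\frac{(4\pi)^\varepsilon\,\Gamma(1+\varepsilon)}{16\pi^2}.
\tag{4.9}
$$

Angular brackets denote averages over the directions of $q_\parallel$ and $q_\perp$. For example, $\langle Y^2\rangle=-hm^2s$.

**Anisotropic region.** Here $x\to k$ and $\Delta\to s+k^2$. Since $Y$ is invariant under shifts of $q$ along $p$, a Feynman parameter gives

$$
\int\frac{\mathrm d^dq_\parallel}{(2\pi)^d}\frac{Y^2}{\Delta\Delta'}=-\frac{m^2(1-2\varepsilon)}2\,\frac{4\pi\mathcal N}{\varepsilon}\int_0^1\mathrm dt\,\Omega^{-\varepsilon},
\tag{4.10}
$$

where $\Omega=tk'^2+(1-t)k^2-t(1-t)m^2$. We write

$$
\int_0^1\mathrm dt\,\Omega^{-\varepsilon}=\frac{k^{-2\varepsilon}+k'^{-2\varepsilon}}2\bigl[1-\varepsilon\rho+\mathcal O(\varepsilon^2)\bigr],\qquad \rho\equiv\int_0^1\mathrm dt\,\log\frac{\Omega}{kk'} .
$$

Let $\sigma=k+k'+m$. By the symmetry $k\leftrightarrow k'$ of $\mathcal T_2$, and up to terms without poles,

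$$
\Sigma_{\rm an}=\mathcal N\int_0^\infty\mathrm dk\,k^{-2\varepsilon}\left\langle\frac{X^2}{\varepsilon}\Bigl[\frac{2mk}{k'}-\frac{(1-2\varepsilon)m\sigma^2}{4kk'}\Bigr]+\frac{mX^2\sigma^2\rho}{4kk'}\right\rangle .
\tag{4.11}
$$

The square bracket requires only the averages

$$
\Bigl\langle\frac{X^2}{k'}\Bigr\rangle=\frac{\min(k,m)}2,\qquad\langle X^2\rangle=\frac{km}2,\qquad\langle X^2k'\rangle=\frac{km(k+m)}2 .
$$

Pure powers of $k$ integrate to zero, so $\min(k,m)$ may be replaced by $k-m$ for $k<m$ and by zero otherwise. In units of $\mathcal Nm^{4-2\varepsilon}$, this part is

$$
\frac1\varepsilon\int_0^1\mathrm dt\,t^{-2\varepsilon}(t-1)\Bigl[t-\frac{1-2\varepsilon}{8}\,\frac{(1+t)^2}{t}\Bigr]=-\frac1{16\varepsilon^2}-\frac1{48\varepsilon}+\mathcal O(1).
$$

The term containing $\rho$ has a pole only from large $k$. Let $l=(q_\perp+p_\perp/2)^2$, and let $\psi$ be the angle between this vector and $p_\perp$. With

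$$
r=\frac{k'-k}{k'+k}=\frac{\sqrt{lm}\,\cos\psi}{l+m/4},
$$

we find

$$
\rho=\frac43r^2+\frac8{15}r^4-\frac{m^2}{6l^2}+\dots,\qquad
\frac{X^2\sigma^2}{kk'}=4lm\sin^2\psi\,\Bigl(1+\frac ml+r^2+\dots\Bigr).
$$

The coefficient of $1/l$ in the average of the product is $4m^3\bigl(\frac1{12}+\frac7{60}-\frac1{12}\bigr)=\frac7{15}m^3$. In the same units it contributes $7/(120\varepsilon)$. Altogether,

$$
\Sigma_{\rm an}=\mathcal N\,m^{4-2\varepsilon}\Bigl[-\frac1{16\varepsilon^2}+\frac3{80\varepsilon}+\mathcal O(1)\Bigr].
\tag{4.12}
$$

**Isotropic region.** Here $\Delta,\Delta'\to s$ and $x'\to s+k'$. The expansion of $\mathcal T_1$ has only $s$ and $x'$ in its denominators and is scaleless. In $\mathcal T_2$, any term that cancels $x$ or $x'$ is scaleless too. We may therefore set $x=x'=0$ in the numerator, which turns $X^2$ into $-m^2/4-ms$. This gives

$$
\Sigma_{\rm iso}=\frac h2\Bigl[m^4\int_q\frac1{xx'}+\frac{m^5}4\int_q\frac1{s\,xx'}\Bigr].
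$$

The first integral is $\mathcal Nm^{-\varepsilon}[1/\varepsilon+\mathcal O(1)]$. In the second we integrate over $q_\perp$ first and obtain

$$
-\frac{\mathcal N}{\varepsilon}\int_0^1\mathrm dt\,[t(1-t)m]^{-1-\varepsilon}=\mathcal Nm^{-1-\varepsilon}\Bigl[\frac2{\varepsilon^2}+\mathcal O(1)\Bigr].
$$

Since $h=\frac12(1-\varepsilon+\dots)$,

$$
\Sigma_{\rm iso}=\mathcal N\,m^{4-\varepsilon}\Bigl[\frac1{8\varepsilon^2}+\frac1{8\varepsilon}+\mathcal O(1)\Bigr].
\tag{4.13}
$$

**Hard region.** Here we expand in $m$ at fixed $q$. Put $s=xz$ and $\bar z=1-z$, so that $\Delta=x(x+z)$ and

$$
\int_q=\frac{\mathcal N}{\Gamma(1-\varepsilon)\Gamma(1+\varepsilon)}\int_0^\infty\mathrm dx\,x^{1-\varepsilon}\int_0^1\mathrm dz\,z^{-\varepsilon}.
$$

We use $x'=x+m+2(u+w)$, $\lambda=mx-(u+w)^2$ and $Y^2=-m^2s-u^2$, together with

$$
\langle w^{2n}\rangle=\binom{2n}{n}\Bigl(\frac{p_\perp^2k}{4}\Bigr)^n,\qquad\langle u^2\rangle=-gm^2s,\qquad\langle u^4\rangle=\frac{3gm^4s^2}{d+2}.
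$$

Through order $m^4$,

$$
\begin{aligned}
\Delta\langle\mathcal T_1\rangle={}&m^2x(1+gz)+m^3\bigl\{(2g-3)z+(1+2g)z^2-x[1-(1+2g)z]\bigr\}\\
&+m^4\Bigl\{\frac zx\bigl[2g-3+(7+8g)z-(2+18g)z^2\bigr]\\
&\qquad\quad-1+(3+12g)z-\Bigl(2+18g-\frac{4h}{d+2}\Bigr)z^2\Bigr\}.
\end{aligned}
\tag{4.14}
$$

For a Laurent polynomial $f$, the $x$-integral gives $\int_qf(x,z)/\Delta=(\mathcal N/\varepsilon)\int_0^1\mathrm dz\,z^{-2\varepsilon}f(-z,z)$. Hence

$$
\int_q\mathcal T_1=\frac{\mathcal N}\varepsilon\int_0^1\mathrm dz\,z^{-2\varepsilon}\Bigl[-m^2z(1+gz)-2hm^3z+hm^4\Bigl(2-4z+\frac{4z^2}{d+2}\Bigr)\Bigr],
\tag{4.15}
$$

whose pole is $(\mathcal N/\varepsilon)\bigl(-\frac23m^2-\frac12m^3+\frac16m^4\bigr)$.

In $\mathcal T_2$ we first shift $q\to q-p/2$. With $y=x/(x+z)$,

$$
\begin{aligned}
\langle\mathcal T_2\rangle=-\frac{hm^2(1+m)z\bar z}{(x+z)^2}\Bigl\{&1+\frac mx\Bigl[1-y+\frac{(1+m)\bar z}4(1-2y+4y^2)\Bigr]+\frac{m^2R}{x^2}\\
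&-\frac{m^2z}{(d+2)x}\Bigl[1-2y+y^2\Bigl(2+\frac1x\Bigr)^2\Bigr]+\mathcal O(m^3)\Bigr\},
\end{aligned}
\tag{4.16}
$$

where

$$
R=-\frac{5y}8+\frac{3y^2}4+\frac{\bar z}4\Bigl(\frac12-3y+9y^2-8y^3\Bigr)+\frac{\bar z^2}8\bigl(1-2y+7y^2-16y^3+16y^4\bigr).
$$

All the $x$-integrals follow from

$$
\int_0^\infty\frac{\mathrm dx\,x^{1-n-\varepsilon}y^j}{(x+z)^2}=z^{-n-\varepsilon}\,\frac{\Gamma(2+j-n-\varepsilon)\,\Gamma(n+\varepsilon)}{(j+1)!}.
\tag{4.17}
$$

Only three terms of eq. (4.16) have poles. The leading term in the braces gives $-\mathcal N(m^2+m^3)/(12\varepsilon)$. The term with $y^2/x^3$ gives $-\mathcal Nm^4/(48\varepsilon)$. The term with $R$ gives $\mathcal Nm^4$ times

$$
h(1+\varepsilon)\int_0^1\frac{\mathrm dz\,\bar z}{z^{1+2\varepsilon}}\Bigl[\frac3{16}+\frac{\bar z}4\Bigl(\frac1{2\varepsilon}+\frac23\Bigr)+\frac{\bar z^2}8\Bigl(\frac1\varepsilon+\frac{11}{30}\Bigr)+\mathcal O(\varepsilon)\Bigr]=-\frac1{16\varepsilon^2}-\frac{37}{120\varepsilon}+\mathcal O(1).
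$$

The poles of the hard region are therefore

$$
\Sigma_{\rm hard}\big|_{\rm poles}=-\mathcal N\Bigl[\frac{3m^2}{4\varepsilon}+\frac{7m^3}{12\varepsilon}+m^4\Bigl(\frac1{16\varepsilon^2}+\frac{13}{80\varepsilon}\Bigr)\Bigr].
\tag{4.18}
$$

**Sum of the regions.** At order $m^4$, both the double and the simple poles cancel:

$$
-\frac1{16}+\frac18-\frac1{16}=0,\qquad\frac3{80}+\frac18-\frac{13}{80}=0 .
$$

The three regions were computed independently, so this is a strong check of the calculation. Expanding $m^{-\varepsilon}$ and $m^{-2\varepsilon}$ leaves

$$
\Sigma\big|_{m^4}=\frac{m^4}{16\pi^2}\Bigl(-\frac1{16}\log^2\frac1m+\frac15\log\frac1m+\text{const}\Bigr).
\tag{4.19}
$$

### 4.4 Self-energy of the relativistic photon

We now take the residue of $W$ at $x_3=0$, with $p_\perp^2=-p_\parallel^2=m^2$. The leading term comes from the hard region and shifts the squared transverse velocity, $\delta m^2=m^2\,\delta v^2$. Averaging over angles and using eq. (4.17),

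$$
\delta v^2=C^2\int_q\frac{(gs-k/2)(x^2-s)-2hxs+hks}{\Delta^2}=-C^2\mathcal N\,\frac{2(1-\varepsilon)}{\varepsilon(3-2\varepsilon)} .
\tag{4.20}
$$

The next hard term and the anisotropic region are both of order $m^4$, and the region $q\sim m$ is smaller still. They affect the pressure only at order $T^6$.

### 4.5 Renormalization and result

After use of the equations of motion, the operators of order $p^4$ are quartic in $F_{\mu\nu}$ and $\partial_\mu\phi$. In the background field they change the coefficients of the two-derivative quadratic terms by amounts proportional to $B^2$. This shifts $v^2$ and turns the dispersion relation of the mixed modes into

$$
(k-\alpha_1m^2)(k-\alpha_2m^2)=\alpha_3^2M^2m^2 ,
\tag{4.21}
$$

with $\alpha_n=1$ at leading order. To first order in the new couplings, the soft branch is

$$
k_-=\alpha_3Mm+\tfrac12(\alpha_1+\alpha_2)m^2 .
\tag{4.22}
$$

These couplings thus absorb the $m^2$ and $m^3$ poles of eq. (4.18) and the pole of eq. (4.20). They contribute nothing at order $T^5$, in agreement with the finiteness of eq. (4.19). We represent their finite parts by two scales $\Lambda_3$ and $\Lambda_4$, which depend on neither $T$ nor $B$.

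We now restore $M$. The loop shifts the soft branch by $\delta k_-=-C^2\,\mathrm{Re}\,\Sigma/(2Mm)$. In units of $(C^2M^2/16\pi^2)\log(\Lambda^2/M^2)$, the relative corrections are $3/8$ for the term $Mm$ in $k_-$, $7/24$ for the term $m^2$ in $k_-$, and $2/3$ for $k_\gamma$.

The logarithmic moments needed in eq. (4.8) follow by differentiating eq. (3.3) at $\nu=5$. The weight $m^4J(m)$ has the integral $\frac92\zeta(5)T^5$, and the mean of $\log m$ with this weight is $\log(T/2)+\frac83-\gamma_{\rm E}+\zeta'(5)/\zeta(5)$. Completing the square in eq. (4.19), we arrive at the pressure through two loops,

$$
\boxed{\begin{aligned}
P={}&\frac{\zeta(3)}{8\pi}MT^3\Bigl(1+\frac{3C^2M^2}{128\pi^2}\log\frac{\Lambda_3^2}{M^2}\Bigr)+\frac{\pi^2T^4}{45}\Bigl(1+\frac{23C^2M^2}{768\pi^2}\log\frac{\Lambda_4^2}{M^2}\Bigr)\\
&+\frac{9\zeta(5)}{4096\pi^3}\,C^2MT^5\Bigl[\Bigl(\log\frac{2M}T+\gamma_{\rm E}-\frac{\zeta'(5)}{\zeta(5)}-\frac{64}{15}\Bigr)^2+c_0\Bigr]+o(T^5).
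\end{aligned}}
\tag{4.23}
$$

Here $c_0$ is a pure number, which we have not evaluated. It includes the term with two Bose factors and the constant in eq. (4.19).

## 5 Pressure beyond two loops

We now drop the restriction to the Lagrangian (2.1). We consider QCD with two massless flavors and dynamical photons, in any nonzero field for which the following conditions hold:

- The vacuum is stable and homogeneous, and it keeps the spacetime symmetries of the field, including parity.
- The axial symmetry generated by $\tau_3$ is spontaneously broken.
- The only light fields are the photon and the corresponding angle $\theta$, which equals $\phi/f_\pi$ at leading order.

The argument below is an all-orders EFT power counting. As usual, it takes the expansion by regions as given.

### 5.1 General effective Lagrangian

Integrating out all heavy particles and all hard momenta gives a local Lagrangian,

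$$
\mathscr L=\mathrm i\kappa\,\theta\,\mathrm{Pf}\,F+\mathscr L_{\rm inv}(F,\partial\theta,\dots),\qquad\kappa=\frac{e^2}{4\pi^2},
\tag{5.1}
$$

where the dots stand for further derivatives. A constant shift of $\theta$ may change the action only by the anomaly. Therefore $\kappa$ cannot depend on $F$, and it is not renormalized [16]. Refs. [17, 18] formulate this in terms of a non-invertible symmetry.

Let $\mathcal E(B)$ be the exact vacuum energy density, including the Maxwell term, and let $H=\mathrm d\mathcal E/\mathrm dB$. The quadratic terms with at most two derivatives are

$$
\mathscr L_2=\frac{f_\perp^2}2(\partial_i\theta)^2+\frac{f_\parallel^2}2(\partial_a\theta)^2+\frac H{2B}F_{ai}^2+\frac{H'}2F_{12}^2+\frac{Z_E}2F_{34}^2+\mathrm i\kappa B\,\theta F_{34},
\tag{5.2}
$$

where $F$ now denotes the fluctuation. The coefficients $H/B$ and $H'=\mathrm dH/\mathrm dB$ follow from expanding $\mathcal E(|\boldsymbol B+\delta\boldsymbol B|)$ and using boost invariance. The constant $f_\perp^2$ is the static transverse stiffness of the condensate. Loops of soft modes are scaleless at zero momentum, so all these coefficients are the exact zero-temperature ones.

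The dispersion relations are

$$
H'k=\frac HB\,m^2,\qquad\bigl(f_\perp^2k-f_\parallel^2m^2\bigr)\Bigl(\frac HB\,k-Z_Em^2\Bigr)=\kappa^2B^2m^2 .
$$

Local terms with more derivatives add higher powers of $k$ and $m^2$. The gapless branches therefore have the form

$$
k_\gamma=\frac{H}{BH'}\,m^2+\mathcal O(m^4),\qquad k_-=M_*m+\beta m^2+\mathcal O(m^3),
\tag{5.3}
$$

where $\beta$ depends on higher-derivative couplings, but

$$
M_*=\frac{e^2B}{4\pi^2f_\perp}\sqrt{\frac BH}
\tag{5.4}
$$

does not.

This provides a check of section 4. In the theory (2.1) with $M=1$, the one-loop vacuum energy is

$$
\frac12\int_q\log\Bigl(1+\frac s{x^2}\Bigr)=-\frac{\mathcal N}{2\varepsilon(2-\varepsilon)(3-2\varepsilon)},
$$

and it scales as $B^{4-2\varepsilon}$. The static pion self-energy gives $\delta f_\perp^2/f_\pi^2=C^2\int_q(x-k/2)/\Delta$. In units of $C^2\mathcal N/\varepsilon$, the poles of $H/B$, $BH'/H$ and $f_\perp^2/f_\pi^2$ are $-1/3$, $-2/3$ and $-5/12$. The second agrees with eq. (4.20). The other two give $\frac12\bigl(\frac13+\frac5{12}\bigr)=\frac38$ for $M_*/M$, as found in section 4.5.

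### 5.2 Power counting

We now show that loops of soft modes first affect the pressure at order $T^5$. We keep $B$ fixed and count powers of a small transverse momentum $Q$, ignoring logarithms. For a thermal quantum of the soft mode, $Q^2\sim T$. The propagators have two scaling regimes.

**Anisotropic regime.** Here $\partial_i\sim Q$, $\partial_a\sim Q^2$, and the volume element is of order $Q^{-6}$. In the gauge $\partial_iA_i=0$, both $\theta$ and $A_\mu$ are of order $Q^2$. The leading quadratic and cubic terms are

$$
\begin{aligned}
\mathscr L_{\rm an}={}&\frac{f_\perp^2}2(\partial_i\theta)^2+\frac H{2B}(\partial_iA_a)^2+\frac{H'}2F_{12}^2+\mathrm i\kappa B\,\theta F_{34}\\
&+\mathrm i\kappa\,\theta\,(\partial_2A_3\,\partial_1A_4-\partial_1A_3\,\partial_2A_4).
\end{aligned}
\tag{5.5}
$$

The cubic term has relative order $Q^2$, and the rest of the anomalous vertex has relative order $Q^3$ or higher. Every factor of $F$ or $\partial\theta$ is of order $Q^3$ or smaller. An $n$-leg vertex from $\mathscr L_{\rm inv}$ is therefore suppressed by at least $Q^{3(n-2)}$.

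Each loop thus costs at least $Q^4$, and only the vertex in eq. (5.5) attains this order. After canonical normalization, $F_{12}$ decouples and eq. (5.5) becomes the anisotropic limit of eq. (2.1), with

$$
M\to M_*,\qquad C\to C_*\equiv\frac{\kappa B}{f_\perp H}=\frac{M_*}{\sqrt{BH}} .
$$

**Isotropic regime.** Here all derivatives are of order $Q$, and $\theta\sim F\sim Q^2$. An $n$-leg vertex is suppressed by at least $Q^{2(n-2)}$, so each loop again costs $Q^4$. At leading order $\theta$ occurs only in the anomalous term. It is then a Lagrange multiplier, as in force-free electrodynamics [9, 10].

A graph can also contain both regimes, because transverse momentum can flow from anisotropic lines into an isotropic subgraph, and longitudinal momentum the other way. We treat the two cases in turn.

**Isotropic subgraphs with anisotropic legs.** Such a subgraph is at most of order $Q^4$ times its $n_\theta$ factors of $\theta$ and $n_F$ factors of $F$. In the anisotropic counting, its relative order is $Q^{2n_\theta+3n_F-2}$. Induced interactions are therefore smaller than those generated by eq. (5.5). The $FF$ term has order $Q^4$. So has the $\theta F$ term, because boosts and parity forbid mixing of $\theta$ with $F_{ai}$ or $F_{12}$ without a longitudinal derivative.

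The $\theta\theta$ term could be of order $Q^2$, which would produce $T^4\log T$ in the pressure. Its coefficient is the leading one-loop effective action in a background $\theta_0(x_\perp)$, obtained from the quadratic action

$$
S_2[F]+\mathrm i\kappa B\int\theta F_{34}+\mathrm i\kappa\int\theta_0(x_\perp)\,\mathrm{Pf}\,F .
$$

Integration over $\theta$ imposes $F_{34}=0$, and we may then choose the gauge $A_a=0$. In this gauge,

$$
\mathrm{Pf}\,F=\partial_4A_1\,\partial_3A_2-\partial_3A_1\,\partial_4A_2 ,
$$

which is a total longitudinal derivative. Its integral against $\theta_0(x_\perp)$ vanishes, so the term of order $Q^2$ is absent. This holds for any gauge-invariant $S_2[F]$, local or not.

**Anisotropic subgraphs with isotropic legs.** A longitudinal momentum $Q$ sets the transverse scale $Q'=\sqrt Q$ of the subgraph. Each external $F$ or $\partial\theta$ couples to an operator of order $Q'^5$ or smaller. For $\theta$ this is seen by integrating the anomalous vertex by parts.

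A subgraph with $n$ legs is therefore at most of order $Q'^{6-n}$ times its factors of $F$ and $\partial\theta$. In the isotropic counting it acts as a vertex of relative order

$$
Q^{\frac32(n-2)+2+n_\theta}.
$$

A self-energy containing such a vertex and two or more isotropic loops is suppressed by at least $Q^4$ relative to the leading isotropic loop. With one isotropic loop, the extra suppression is $Q^{2+n_\theta}$, $Q^{3/2+n_\theta}$ or $Q^{1+n_\theta}$ for $n=2,3,4$.

This is always a positive power, so the $FF$ and $\theta F$ terms of order $Q^4$ are unaffected. For the $\theta\theta$ term we need a suppression stronger than $Q^2$. Vertices with $n=3,4$ carry external $\theta$ legs and provide it. The only exception is an $FF$ insertion, which merely modifies $S_2[F]$ and drops out by the preceding argument. Repeating these two estimates shows that each deeper nesting costs a further positive power.

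Setting $Q\sim T$ in the last estimate also covers the thermal relativistic photons. Their pressure, of order $T^4$, is corrected by soft loops only at order $T^6$.

### 5.3 Low-energy theorem

The $T^3$ and $T^4$ terms are thus given exactly by eqs. (3.4) and (5.3). At order $T^5$, the only nonlocal contributions are the one-loop self-energy of the soft mode and the term with two Bose factors from eq. (5.5). The latter has no logarithm, by section 4.2.

The $m^4$ term of the self-energy has the form

$$
m^4\bigl[b_{\rm loc}(\varepsilon)+b_{\rm iso}(\varepsilon)\,m^{-\varepsilon}+b_{\rm an}(\varepsilon)\,m^{-2\varepsilon}\bigr].
$$

The coefficient $b_{\rm an}=b/\varepsilon^2+\dots$ is given by eq. (4.12) with $M\to M_*$ and $C\to C_*$. The other two coefficients depend on $\mathscr L_{\rm inv}$. However, a local counterterm cannot cancel a pole multiplied by $\log m$. This forces $b_{\rm iso}=-2b/\varepsilon^2+\dots$, and the coefficient of $\log^2m$ is then $-b+2b=b$. We conclude that

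$$
\boxed{
P=\frac{\zeta(3)}{8\pi}M_*T^3+\frac{\pi^2}{90}\Bigl(\frac H{BH'}+\beta\Bigr)T^4+\frac{9\zeta(5)}{4096\pi^3}\,\frac{M_*^3}{BH}\,T^5\log^2\frac{M_*}T+\mathcal O(T^5\log T).}
\tag{5.6}
$$

No expansion in $eB/f_\pi^2$ or in the strong coupling has been made. The dynamics enters the first and third terms only through $H(B)$ and $f_\perp(B)$.

As an application, we insert the weak-field result of Shushpanov and Smilga [19], $f_\pi^2(B)=f_\pi^2\bigl[1+eB\log2/(8\pi^2f_\pi^2)+\dots\bigr]$, which is isotropic at this order. Up to relative corrections of order $e^2$, the leading term of the pressure becomes

$$
P\simeq\frac{\zeta(3)\,e^2BT^3}{32\pi^3f_\pi}\Bigl(1-\frac{eB\log2}{16\pi^2f_\pi^2}+\dots\Bigr).
\tag{5.7}
$$

Charged-pion loops therefore lower the anomalous pressure.

### 5.4 Small quark masses

A small quark mass adds the potential $-f_\perp^2m_\perp^2\cos\theta$, where $m_\perp$ is the transverse screening mass of the pion. For $m_\perp^2\sim Q^2$, its quadratic part belongs in eq. (5.5), while its quartic part has relative order $Q^4$. The soft branch becomes $k(k+m_\perp^2)=M_*^2m^2$. As $T\to0$ at fixed $m_\perp^2/(M_*T)$, eq. (3.4) gives

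$$
P=\frac{1+\mathcal O(T)}{8\pi}\int_0^\infty\mathrm dm\,m\,J(m)\Bigl(\sqrt{m_\perp^4+4M_*^2m^2}-m_\perp^2\Bigr).
\tag{5.8}
$$

The crossover from $T^4$ to $T^3$ scaling is thus universal as well. Expanding eq. (5.8) for $M_*T\ll m_\perp^2$ reproduces the three field-dependent terms in eq. (4.6) of ref. [4], with $M$ and $m_\pi$ replaced by $M_*$ and $m_\perp$.

## 6 Summary and discussion

We have extended the anomalous low-temperature thermodynamics of ref. [4] to the interacting theory.

The first result is the two-loop pressure (4.23). The one-loop series terminates at $T^4$, but interactions continue it with a term $T^5\log^2T$. For comparison, the first logarithm in a gas of massless pions without a field appears at three loops and order $T^8$ [20]. The double logarithm comes from the range $k^2/M^2\ll s\ll k$, in which the longitudinal and transverse loop integrals are separately logarithmic.

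The second result is the low-energy theorem (5.6). The $T^3$ law survives to all orders, and its coefficient and that of the double logarithm are determined by two static properties of the vacuum. To leading order in $e^2$, both can be computed in QCD with an external magnetic field and no dynamical photons.

The calculation also shows that the soft mode is unstable. The function $\Omega$ in eq. (4.10) takes negative values when $k+k'<m$, which describes decay into two soft quanta. This is compatible with the reflection selection rule used in ref. [4] for a pion at rest. The relevant vertex is proportional to $X$, and it vanishes whenever the momenta lie in a common plane with the field. The relative width is of order $C^2m^2$, so the quasiparticles become sharp at low temperatures.

Our results have three limitations. First, we have not determined the nonlogarithmic $T^5$ term. In the two-loop theory it is a pure number, but in full QCD it also receives local contributions from charged pions and other heavy states, which need not be smaller. Likewise, the single logarithm in eq. (4.23) is a two-loop result, and the interactions in $\mathscr L_{\rm inv}$ can correct it.

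Second, the expansion requires $T\ll M_*$. The thermal energies and transverse momenta must also lie below the scales of all states that were integrated out, including electrons if they are present.

Third, the $T^3$ regime requires $m_\perp^2\ll M_*T$ and is a property of QCD close to the chiral limit. Within it the new $T^5$ terms are numerically small, since $C$ contains the fine-structure constant. At the physical pion mass, the appropriate two-loop expression is eq. (4.2).
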